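# Knowing How Modulo a Congruence on Plans

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uncertainty-based logic of *knowing how* is known to be finitely axiomatizable and NP-complete when agents may confuse plans in arbitrary ways. We extend both results to agents whose uncertainty is a prescribed congruence on plans. The extension covers every congruence that preserves the set of actions used in a plan, and every finitely generated congruence. Exactly five logics arise. We give a strongly complete axiomatization for each, and show that all their multi-agent combinations are NP-complete. Some restriction on the congruence is necessary: a single equational law can make satisfiability NEXPTIME-hard, and a decidable congruence can make it undecidable.

## 1 Introduction

Classical epistemic logic [9] explains *knowing that* through an indistinguishability relation on states. Much of its use comes from knowing which logic, and which complexity, results from each natural condition on that relation.

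For *knowing how*, Wang [11, 12] proposed a modality $\mathsf{Kh}(\psi,\varphi)$, true when some plan reliably leads from the $\psi$-states to $\varphi$-states. Areces, Fervari, Saravia and Velázquez-Quesada [3] gave each agent an indistinguishability relation on plans. They axiomatized the resulting logic and proved its satisfiability problem NP-complete. Satisfiability for Wang's logic was later placed in $\Sigma_2^p$ [2], and recently shown NP-complete [1].

These results concern two extremes: arbitrary uncertainty, and none. The motivating examples of [3] lie in between. In them, an agent confuses certain basic actions, or ignores the order of actions, or ignores repetitions. Each of these confusions generates a *congruence* on plans. Which logics result from restricting indistinguishability is left open in [3]. The extended version [4] identifies a further class of models that yields Wang's logic, and Demri and Fervari [7] study model checking when the indistinguishability classes are regular languages. To our knowledge, neither axiomatization nor satisfiability has been studied for prescribed congruences in general.

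**Our contributions.**

1. We determine the logic of every *tame* congruence (Theorem 14). Tame congruences include all finitely generated ones, and all those that preserve the set of actions in a plan. For an agent with all plans available, the logic depends on just two properties of the congruence.
2. We prove that satisfiability is NP-complete in all these cases (Theorem 19). The completeness and NP-completeness theorems of [3], and the NP bound of [1], are special cases.
3. We show, without assuming tameness, that the logic of the class of all congruences needs one new axiom and is NP-complete (Corollary 17, Theorem 19).
4. We show that the NP bound does not hold for every fixed congruence (Theorem 21).

The main difficulty is that an agent with all plans available can always concatenate two successful plans. To falsify composition, we must choose successful plans so that *all* their pairwise concatenations are confused with plans that fail. Lemma 10 shows that this is possible even if the only confusion is $ab\equiv ba$ for one pair of actions.

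**Outline.** Section 2 recalls the framework. Section 3 introduces the congruence-based semantics, axiomatizes it, compares the resulting logics and studies their complexity. Section 4 lists what remains open.

## 2 A logic of knowing how

**Syntax and semantics.** Fix a countable set $\mathsf{Prop}$ of propositional symbols, a countably infinite set $\mathsf{Act}$ of actions and a finite non-empty set of agents. Formulas are given by
$$\varphi ::= p\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathsf{Kh}_i(\varphi,\varphi).$$

A *plan* is a word over $\mathsf{Act}$, and $\epsilon$ is the empty plan. Given relations $R_a\subseteq W\times W$ for $a\in\mathsf{Act}$, let $R_u$ be their composition along the plan $u$. A plan $a_1\cdots a_n$ is *strongly executable* (SE) at $x$ if, for each $k<n$, every state in $R_{a_1\cdots a_k}(x)$ has an $R_{a_{k+1}}$-successor. A set of plans $\pi$ *witnesses* a pair $(X,Y)$ of sets of states if every $u\in\pi$ is SE at every state of $X$ and satisfies $R_u(X)\subseteq Y$.

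**Definition 1** ([3]). A *model* is a tuple $\langle W,R,S,V\rangle$ with $W\ne\varnothing$, relations $R$ as above and a valuation $V$. For each agent $i$, $S_i$ is a non-empty collection of non-empty, pairwise disjoint sets of plans. Atoms and Boolean connectives are interpreted as usual, and $[\![\varphi]\!]$ denotes the truth set of $\varphi$. The formula $\mathsf{Kh}_i(\psi,\varphi)$ holds at a state iff some $\pi\in S_i$ witnesses $([\![\psi]\!],[\![\varphi]\!])$.

Wang's semantics is the single-agent case in which $S_i$ consists of all singletons.

**Axiomatization.** The formula $\mathsf A\varphi:=\bigvee_i\mathsf{Kh}_i(\neg\varphi,\bot)$ expresses that $\varphi$ holds at every state. Put $\mathsf E\varphi:=\neg\mathsf A\neg\varphi$. The system $\mathcal L$ consists of the propositional tautologies, modus ponens, necessitation for $\mathsf A$, and the first seven schemes of Table 1.

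| Name | Scheme |
|---|---|
| DISTA | $\mathsf A(\varphi\to\psi)\to(\mathsf A\varphi\to\mathsf A\psi)$ |
| TA | $\mathsf A\varphi\to\varphi$ |
| 4KhA | $\mathsf{Kh}_i(\psi,\varphi)\to\mathsf A\mathsf{Kh}_i(\psi,\varphi)$ |
| 5KhA | $\neg\mathsf{Kh}_i(\psi,\varphi)\to\mathsf A\neg\mathsf{Kh}_i(\psi,\varphi)$ |
| KhE | $\mathsf E\psi\wedge\mathsf{Kh}_i(\psi,\varphi)\to\mathsf E\varphi$ |
| KhA | $\mathsf A(\chi\to\psi)\wedge\mathsf{Kh}_i(\psi,\varphi)\wedge\mathsf A(\varphi\to\theta)\to\mathsf{Kh}_i(\chi,\theta)$ |
| COND | $\mathsf{Kh}_i(\bot,\varphi)$ |
| EMP | $\mathsf A(\psi\to\varphi)\to\mathsf{Kh}_i(\psi,\varphi)$ |
| COMP | $\mathsf{Kh}_i(\psi,\varphi)\wedge\mathsf{Kh}_i(\varphi,\chi)\to\mathsf{Kh}_i(\psi,\chi)$ |
| JOIN | $\mathsf{Kh}_i(\psi,\varphi)\wedge\mathsf{Kh}_i(\psi',\varphi')\to\mathsf{Kh}_i(\psi\vee\psi',\top)$ |

*Table 1: the axioms of $\mathcal L$, followed by three optional axioms.*

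All the schemes except JOIN appear in [3, 11]. Note that JOIN follows from EMP. In [3], COND is listed as a theorem. With several agents it has to be postulated, since the rest of $\mathcal L$ remains sound when $\mathsf{Kh}_2$ is read as constantly false.

**Theorem 2** ([3, 11, 1]). *$\mathcal L$ is sound and strongly complete for the class of all models, and $\mathcal L+\mathrm{EMP}+\mathrm{COMP}$ is sound and strongly complete for Wang's semantics. Both satisfiability problems are NP-complete.*

Of this theorem, we will use only the soundness of $\mathcal L$.

## 3 Congruence-based semantics

Suppose that a cook sees no difference between adding milk before flour and adding it after. Then she should see no difference between two recipes that differ only in this respect. Her indistinguishability relation is thus a *congruence*: an equivalence $\equiv$ such that $u\equiv v$ implies $xuy\equiv xvy$. Below, congruences are on $\Sigma^*$ for a countably infinite alphabet $\Sigma$, and $[u]$ is the class of $u$.

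**Definition 3.** A *specification* assigns to each agent $i$ a congruence $\equiv_i$ on some $\Sigma_i^*$, and declares her *full* or *partial*. A model *meets* the specification if, for each $i$, after an injective renaming of $\Sigma_i$ into $\mathsf{Act}$:

- if $i$ is full, $S_i$ is the set of all $\equiv_i$-classes;
- if $i$ is partial, $S_i$ is a non-empty set of $\equiv_i$-classes.

The renamings may depend on the model, so agents may share actions in any pattern, or share none.

**Definition 4.** A congruence is *pure* if $[\epsilon]=\{\epsilon\}$. It is *multiplicative* if $[uv]=[u][v]$ for all $u,v$, where $[u][v]=\{u'v'\mid u'\equiv u,\ v'\equiv v\}$. Each agent $i$ is assigned a set $\Lambda_i$ of axioms by Table 2.

| Agent | $\Lambda_i$ | Examples |
|---|---|---|
| partial | $\varnothing$ | the agent overlooks some plans |
| full, pure, multiplicative | EMP, COMP | equality; finitely many actions confused with each other |
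| full, pure, not multiplicative | EMP | order ignored; repetition ignored; $ab\equiv cd$ |
| full, not pure, multiplicative | JOIN, COMP | an action seems to do nothing: $a\equiv\epsilon$ |
| full, neither | JOIN | one action seems to undo another: $ab\equiv\epsilon$ |

*Table 2: the five kinds of agent.*

**Definition 5.** An action $b$ is *traceable* if, whenever it occurs in a plan, it occurs in all equivalent plans. It is *free* if $[ubv]=[u]\,b\,[v]$ for all $u,v$; free actions are traceable. A congruence is *tame* if at least one of the following holds:

- **(T1)** infinitely many actions are free;
- **(T2)** infinitely many actions are traceable, and there are two distinct equivalent plans containing only traceable actions.

A congruence is *content-preserving* if every action is traceable.

**Proposition 6.** *Content-preserving congruences and finitely generated congruences are tame.*

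*Proof.* Equality satisfies (T1), and every other content-preserving congruence satisfies (T2). Now take a congruence generated by finitely many pairs of plans, and an action $b$ occurring in none of them. Each rewriting step takes place entirely to the left or to the right of a given occurrence of $b$. So $b$ is free, and (T1) holds. ∎

We assume no symmetry or effectiveness: a tame congruence may even be undecidable. For Sections 3.1–3.3, fix a specification whose congruences are tame, and let $\mathbf C$ be the class of models that meet it.

### 3.1 Axiomatization

We first describe which abilities follow from a given set of abilities.

**Definition 7.** Let $\Lambda$ be one of the five sets in Table 2. Let $F$ be a set of pairs of subsets of a set $T$, and let $\operatorname{dom}F$ be the union of their first components. The *closure* $\mathrm{cl}_\Lambda(F)$ consists of the pairs $(X,Y)$ of subsets of $T$ satisfying one of the following:

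- **(C1)** $X=\varnothing$;
- **(C2)** there are $(X_1,Y_1),\dots,(X_k,Y_k)\in F$ with $X\subseteq X_1$, $Y_j\subseteq X_{j+1}$ for $j<k$, and $Y_k\subseteq Y$, where $k\geq1$, and $k=1$ unless $\mathrm{COMP}\in\Lambda$;
- **(C3)** $\mathrm{EMP}\in\Lambda$ and $X\subseteq Y$;
- **(C4)** $\mathrm{JOIN}\in\Lambda$, $X\subseteq\operatorname{dom}F$ and $Y=T$.

**Proposition 8.** *Take a model in $\mathbf C$ and let $T=W$. If every pair in $F$ has a witness in $S_i$, then so does every pair in $\mathrm{cl}_{\Lambda_i}(F)$. In particular, the axioms in $\Lambda_i$ are valid for agent $i$.*

*Proof.* For (C1), any member of $S_i$ is a witness.

For (C2), witnessing is preserved when the first set shrinks and the second grows. If $[u]$ witnesses $(X,Y)$ and $[v]$ witnesses $(Y,Z)$, then $[u][v]$ witnesses $(X,Z)$. This set is a class when the congruence is multiplicative.

For (C3), use the class $\{\epsilon\}$.

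For (C4), let $[u]$ witness $(X',Y')\in F$ and let $e\equiv\epsilon$. Then $eu\in[u]$, so its prefix $e$ is SE on $X'$. Hence $[\epsilon]$ witnesses $(\operatorname{dom}F,W)$. ∎

The aim is now to build models in which nothing outside the closure is witnessed. We use normal forms, as is standard in string rewriting [5]. Enumerate $\Sigma$, and order plans first by length and then lexicographically. This is a well-order, and $u<v$ implies $xuy<xvy$. A plan is *normal* if it is the least element of its class. Thus each class contains exactly one normal plan, and every factor (contiguous subword) of a normal plan is normal.

**Definition 9.** A *marked sequence* is a sequence $(w_n)_{n\in\mathbb N}$ of normal plans, together with traceable actions $b_n$, such that $b_n$ occurs in $w_m$ iff $m=n$. It is *separated* if $w_nw_m$ is not normal whenever $n\ne m$.

**Lemma 10.** *Every tame congruence has a marked sequence. If it is not multiplicative, it has a separated one.*

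*Proof.* Any sequence of distinct traceable actions is marked. Assume now that $\equiv$ is not multiplicative.

*Case (T1).* We claim that there are normal plans $\alpha,\beta$ such that $\beta\alpha$ is not normal. Otherwise, the map $h$ sending a plan to its normal equivalent satisfies $h(uv)=h(u)h(v)$. Also, $|h(a)|\le1$ for each action $a$. So any $w\equiv uv$ splits as $w'w''$ with $h(w')=h(u)$ and $h(w'')=h(v)$. This makes $\equiv$ multiplicative, a contradiction.

Take distinct free actions $b_n$ not occurring in $\alpha\beta$, and put $w_n=\alpha b_n\beta$. This plan is least in its class $[\alpha]b_n[\beta]$, and each $w_nw_m$ has the factor $\beta\alpha$.

*Case (T2).* There is a non-normal plan $z$ containing only traceable actions. Let $C$ be the set of these actions. Call a marked sequence an *$\alpha$-sequence* if each of its members begins with $\alpha$ and contains every action of $C$.

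An $\epsilon$-sequence exists: take the normal equivalents of $zb_n$, for distinct traceable $b_n\notin C$. No $z$-sequence exists, since $z$ is not normal. Hence $z$ has a suffix $y\alpha$, with $y\in C$, such that there is an $\alpha$-sequence $(w_n)$ but no $y\alpha$-sequence.

Suppose that no marked sequence is separated. Then every marked sequence has infinitely many disjoint pairs of distinct indices whose members have a normal product. Indeed, once finitely many pairs have been chosen, the remaining members form a marked sequence, which is not separated.

Apply this to $(w_n)$. For each chosen pair $(n,m)$, cut the normal plan $w_nw_m$ just after an occurrence of $y$ in $w_m$. The resulting prefix is normal, begins with $w_n$ and ends with $y$. The pairs are disjoint, so these prefixes, marked by the actions $b_n$, form an $\alpha$-sequence $(v_k)$ whose members all end with $y$.

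Apply the observation again, now to $(v_k)$. For each chosen pair $(k,l)$, the plan $yv_l$ is a factor of $v_kv_l$, and so is normal. The markers lie outside $C$, so these plans form a $y\alpha$-sequence. This is a contradiction. ∎

**Proposition 11.** *Consider one agent, with a tame congruence on $\Sigma^*$ and set of axioms $\Lambda$. Let $T\neq\varnothing$, and let $F$ be a countable set of pairs of non-empty subsets of $T$. There are a set $W$ with relations $(R_a)_{a\in\Sigma}$, a collection $S$ of classes as required by Definition 3, and a surjection $f:W\to T$ such that, for all $X,Y\subseteq T$,*
$$\text{some }\pi\in S\text{ witnesses }(f^{-1}X,f^{-1}Y)\quad\text{iff}\quad(X,Y)\in\mathrm{cl}_\Lambda(F).$$

*Proof.* Write $F=\{(X_l,Y_l)\mid l\in I\}$ with $I\subseteq\mathbb N$. Preimages preserve inclusions and unions. So, by Proposition 8, the direction from right to left only requires witnesses for the pairs $(f^{-1}X_l,f^{-1}Y_l)$.

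**Partial agent.** Take distinct traceable actions $b_l$ for $l\in I\cup\{*\}$, and let $S$ consist of their classes. Put $W=T\times(I\cup\{*\})$, with $f$ the first projection. For $l\in I$, let $R_{b_l}$ relate $(t,k)$ to $(t',l)$ iff $t'\in Y_l$ and either $t\in X_l$ or $k=l$. Let $R_{b_*}$ be empty, and let all other actions be the identity.

A plan in $[b_l]$ contains $b_l$ and no other $b_m$. Hence $[b_l]$ witnesses $(f^{-1}X_l,f^{-1}Y_l)$ for $l\in I$. Conversely, let $[b_l]$ witness $(f^{-1}X,f^{-1}Y)$ with $X\ne\varnothing$. Running $b_l$ from the states $(t,*)$ with $t\in X$ shows that $l\neq *$, $X\subseteq X_l$ and $Y_l\subseteq Y$.

**Full agent.** Take a marked sequence $(w_n)$, separated if $\equiv$ is not multiplicative. Every plan in $[w_l]$ contains $b_l$ and no other $b_m$. Of two suffixes of a plan, one contains the other. Therefore:

$(\dagger)$ if a plan has a suffix in $[w_l]$ and a suffix in $[w_m]$, then $l=m$.

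A *history* is a sequence $t_0a_1t_1\cdots a_nt_n$, with $n\ge0$, $t_j\in T$ and $a_j\in\Sigma$, such that:

- **(H1)** if $r<s$, $l\in I$, $a_{r+1}\cdots a_s\in[w_l]$ and $t_r\in X_l$, then $t_s\in Y_l$;
- **(H2)** if $\equiv$ is not pure and $n\geq1$, then $t_0\in\operatorname{dom}F$.

Let $W$ be the set of histories, and let $f$ return the last element. Let $R_a$ relate each history $h$ to all histories of the form $h\,a\,t$. We identify $T$ with the set of histories having $n=0$.

Call $t\in T$ *blocked* if $\equiv$ is not pure and $t\notin\operatorname{dom}F$. No non-empty plan is SE at a blocked history. For any other history $h$ and any action $a$, $(\dagger)$ shows that the set of $t$ for which $h\,a\,t$ is a history is either $T$ or some $Y_l$. This set is non-empty, so every plan is SE at $h$. By (H1), $[w_l]$ witnesses $(f^{-1}X_l,f^{-1}Y_l)$.

Conversely, let a class $\pi$ witness $(f^{-1}X,f^{-1}Y)$, with $X\neq\varnothing$. If $\pi=\{\epsilon\}$, then $\equiv$ is pure and $X\subseteq Y$, so (C3) holds. Otherwise $\pi$ contains a non-empty plan, so no element of $X$ is blocked. If $Y=T$, this gives (C3) or (C4). Assume therefore that $Y\ne T$.

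Put $Z(u)=f(R_u(X))$, so that $Z(u)\subseteq Y$ for all $u\in\pi$. A non-empty plan $e\equiv\epsilon$ contains no traceable action, so (H1) imposes nothing along it and $Z(e)=T$. Hence $\pi\neq[\epsilon]$, and the normal plan in $\pi$ is non-empty. Applied to that plan, the following claim gives (C2) for $(X,Y)$.

*Claim. If $u$ is non-empty and normal and $Z(u)\ne T$, then there is $l\in I$ such that $w_l$ is a suffix of $u$, $Z(u)=Y_l$, and $(X,Y_l)$ satisfies (C2).*

We argue by induction on $n=|u|$. Since $Z(u)\ne T$, condition (H1) restricts the last step. So some suffix of $u$ lies in $[w_l]$ for an $l\in I$, which is unique by $(\dagger)$. Any such suffix is normal, and hence equals $w_l$. Write $u=u'w_l$. The only constraint on the last step is then that $t_{|u'|}\in X_l$ implies $t_n\in Y_l$. Every history from $X$ along $u'$ can be continued along $w_l$. Thus $Z(u)\neq T$ forces
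$$Z(u')\subseteq X_l\quad\text{and}\quad Z(u)=Y_l.$$

If $u'=\epsilon$ or $Z(u')=T$, then $X\subseteq X_l$ and we are done. Otherwise, the induction hypothesis gives a suffix $w_m$ of $u'$ such that $Y_m=Z(u')\subseteq X_l$ and $(X,Y_m)$ satisfies (C2).

- If $\equiv$ is multiplicative, append $(X_l,Y_l)$ to the chain for $(X,Y_m)$.
- If it is not, note that $w_mw_l$ is a factor of $u$, and so is normal. Separation gives $m=l$, and the chain for $(X,Y_m)$ already suffices. ∎

The next notion serves both for completeness and for the complexity bound.

**Definition 12.** Let $\Phi$ be a set of formulas closed under subformulas. A *quasi-model* for $\Phi$ is a non-empty set $T$ with a subset $|\varphi|\subseteq T$ for each $\varphi\in\Phi$, subject to the conditions below. Here $F_i$ is the set of pairs $(|\psi|,|\varphi|)$ such that $\mathsf{Kh}_i(\psi,\varphi)\in\Phi$, $|\mathsf{Kh}_i(\psi,\varphi)|=T$ and $|\psi|\ne\varnothing$.

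- **(Q1)** Negation is complement, disjunction is union, and each $|\mathsf{Kh}_i(\psi,\varphi)|$ is $\varnothing$ or $T$.
- **(Q2)** Every pair in $F_i$ has a non-empty second component.
- **(Q3)** If $|\mathsf{Kh}_i(\psi,\varphi)|=\varnothing$, then $(|\psi|,|\varphi|)\notin\mathrm{cl}_{\Lambda_i}(F_i)$.

**Lemma 13** (Truth lemma). *For each quasi-model for $\Phi$, there are a model in $\mathbf C$ and a surjection $f:W\to T$ with $[\![\varphi]\!]=f^{-1}|\varphi|$ for all $\varphi\in\Phi$. The renamings can be any fixed ones that make the alphabets $\Sigma_i$ pairwise disjoint.*

*Proof.* Fix such renamings. Apply Proposition 11 to each agent $i$ and the set $F_i$, obtaining $W_i$, $R^i$, $S_i$ and $f_i$. Let $W$ consist of the tuples $x\in\prod_iW_i$ for which all the values $f_i(x_i)$ coincide, and let $f(x)$ be this common value. For $a\in\Sigma_i$, put $xR_ay$ iff $x_iR^i_ay_i$. All other actions get the empty relation. Make $p\in\Phi$ true at $x$ iff $f(x)\in|p|$.

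Every $f_j$ is onto. So the projection $W\to W_i$ is onto, and for $a\in\Sigma_i$ it maps $R_a(x)$ onto $R^i_a(x_i)$. By induction on length, a plan $u\in\Sigma_i^*$ is SE at $x$ iff it is SE at $x_i$, and $R_u(x)$ projects onto $R^i_u(x_i)$. Thus $(f^{-1}X,f^{-1}Y)$ has a witness in $S_i$ iff $(X,Y)\in\mathrm{cl}_{\Lambda_i}(F_i)$.

By (C1), (C2) and (Q3), we have $(|\psi|,|\varphi|)\in\mathrm{cl}_{\Lambda_i}(F_i)$ iff $|\mathsf{Kh}_i(\psi,\varphi)|=T$. The lemma follows by induction on formulas. ∎

**Theorem 14.** *For every specification with tame congruences, $\mathcal L$ extended with the axioms $\Lambda_i$ for each agent $i$ is sound and strongly complete for $\mathbf C$.*

*Proof.* Soundness follows from Theorem 2 and Proposition 8.

For completeness, extend a given consistent set to a maximally consistent set $\Gamma$. Following [11, 3], let $T$ be the set of maximally consistent sets that agree with $\Gamma$ on all formulas $\mathsf{Kh}_i(\psi,\varphi)$. Put $|\varphi|=\{\Delta\in T\mid\varphi\in\Delta\}$. We first show that
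$$|\varphi|=T\quad\text{iff}\quad\mathsf A\varphi\in\Gamma.\tag{$\ddagger$}$$

If $\mathsf A\varphi\in\Gamma$, then $\mathsf A\varphi$ belongs to every $\Delta\in T$, and TA applies. If $|\varphi|=T$, then $\vdash\gamma\to\varphi$ for some finite conjunction $\gamma$ of $\mathsf{Kh}$-formulas and negated $\mathsf{Kh}$-formulas in $\Gamma$. Axioms 4KhA and 5KhA give $\mathsf A\gamma\in\Gamma$. Necessitation and DISTA then give $\mathsf A\varphi\in\Gamma$.

We check that $T$ is a quasi-model for the set of all formulas. Condition (Q1) is clear, and (Q2) follows from KhE and $(\ddagger)$. For (Q3), suppose that $(|\psi|,|\varphi|)\in\mathrm{cl}_{\Lambda_i}(F_i)$. We show that $\mathsf{Kh}_i(\psi,\varphi)\in\Gamma$, using $(\ddagger)$ to turn inclusions into $\mathsf A$-formulas.

- In case (C1), use COND and KhA.
- In case (C2), use KhA, and also COMP if $k>1$.
- In case (C3), use EMP.
- In case (C4), we may assume $|\psi|\neq\varnothing$. The set $|\psi|$ is covered by sets $|\psi_j|$ with $\mathsf{Kh}_i(\psi_j,\varphi_j)\in\Gamma$. Finitely many of them suffice. Otherwise $\psi$, all the $\neg\psi_j$ and the $\mathsf{Kh}$-literals of $\Gamma$ would be jointly consistent, giving an uncovered point of $|\psi|$. Repeated use of JOIN yields $\mathsf{Kh}_i(\psi_1\vee\dots\vee\psi_k,\top)\in\Gamma$, and KhA finishes the case.

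By Lemma 13, $\Gamma$ holds at every state in $f^{-1}(\Gamma)$ of a model in $\mathbf C$. ∎

### 3.2 Comparing the logics

The five logics are distinct. To see this, apply Proposition 11 with $T=\{1,2,3\}$ and $F=\{(\{1\},\{2\}),(\{2\},\{3\})\}$. The resulting model falsifies EMP if $\mathrm{EMP}\notin\Lambda$, COMP if $\mathrm{COMP}\notin\Lambda$, and JOIN if $\Lambda=\varnothing$.

A full agent with equality gives Wang's logic. Partial agents give $\mathcal L$, whichever tame congruences are prescribed. This recovers and strengthens the completeness theorem of [3].

Among content-preserving congruences, the amount of uncertainty makes no difference, provided that there is some.

**Corollary 15.** *For a full agent, every content-preserving congruence other than equality has the logic $\mathcal L+\mathrm{EMP}$.*

*Proof.* Such a congruence is tame and pure. Suppose it is multiplicative. Every plan equivalent to an action $a$ has the form $a^k$ with $k\ge1$. Then $a\in[a^k]=[a]^k$, which forces $k=1$. So $[a]=\{a\}$ for all $a$, and hence $[u]=\{u\}$ for all $u$. ∎

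Composition also fails when plans have at most one action, as in Li's logic of simple plans [10]. In Corollary 15, by contrast, plans of all lengths are available.

A *law* is an identity between words in variables, such as $xy\approx yx$ or $xx\approx x$. A set of laws generates a congruence by substituting arbitrary plans for the variables. A law is *regular* if its two sides contain the same variables. For laws, Theorem 14 reaches every case in which one of the five logics arises.

**Corollary 16.** *Let the congruence of a full agent be generated by a non-empty set of laws, each with two different sides. If all the laws are regular, her logic is $\mathcal L+\mathrm{EMP}$. Otherwise it is none of the five logics.*

*Proof.* The first statement follows from Corollary 15. In an irregular law, substitute $\epsilon$ for all variables except one that occurs on a single side. This gives $x^n\approx\epsilon$ for some $n\geq1$, so $\Sigma^*/{\equiv}$ is a group.

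Suppose that $[u]$ and $[v]$ witness $\mathsf{Kh}(\top,p)$ and $\mathsf{Kh}(\top,\neg p)$. Choose $u'$ with $u'v\equiv u$. A run of $u'v$ exists, and it ends in a state satisfying both $p$ and $\neg p$. So the conjunction of the two formulas is unsatisfiable. It is satisfiable in Wang's logic, which contains all five. ∎

If the congruence may vary with the model, tameness is not needed, and all agents can have all plans available.

**Corollary 17.** *Let $\Lambda$ be one of the four non-empty sets in Table 2. Consider the models in which each $S_i$ is $\mathsf{Act}^*/{\equiv_i}$ for some congruence $\equiv_i$, required to be pure if $\mathrm{EMP}\in\Lambda$ and multiplicative if $\mathrm{COMP}\in\Lambda$. Then $\mathcal L+\Lambda$ is sound and strongly complete for this class. In particular, the logic of all congruences is $\mathcal L+\mathrm{JOIN}$.*

*Proof.* Soundness is proved as in Proposition 8. For completeness, let every agent be full for a tame congruence with axioms $\Lambda$; Table 2 gives examples. By the proof of Theorem 14, a consistent set has a model in which some action $d$ lies outside every $\Sigma_i$ and has $R_d=\varnothing$.

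Extend $\equiv_i$ to $\mathsf{Act}^*$ by declaring
$$u_0x_1u_1\cdots x_nu_n\ \equiv_i\ v_0y_1v_1\cdots y_nv_n$$
whenever all $x_j,y_j$ are actions outside $\Sigma_i$, and $u_j\equiv_iv_j$ in $\Sigma_i^*$ for all $j$. This is a congruence, and it inherits purity and multiplicativity. The old classes are unchanged. Each new class contains a plan in which $d$ occurs, and such a plan is SE nowhere. So no truth value changes. ∎

### 3.3 Complexity

The models of Proposition 11 may be infinite. We therefore apply a selection argument, in the style of [3], to quasi-models. As in [2, 1], composition is handled by reachability along inclusions between postconditions and preconditions.

**Proposition 18.** *A formula $\chi$ with $n$ subformulas is satisfiable in $\mathbf C$ iff there is a quasi-model for its subformulas with $|\chi|\ne\varnothing$ and at most $n^2+3n$ points.*

*Proof.* The direction from right to left is Lemma 13. Conversely, the truth sets of a model in $\mathbf C$ form a quasi-model, by Proposition 8 and the validity of KhE. Select one point from each non-empty set among the following:

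- $|\psi|$ and $T\setminus|\psi|$, for each subformula $\psi$;
- $|\psi|\setminus|\varphi|$, for each pair of subformulas;
- $|\psi|\setminus\operatorname{dom}F_i$, for each subformula $\mathsf{Kh}_i(\psi,\varphi)$.

Restrict all sets to the selected points. This preserves (Q1). It also preserves, in both directions, every emptiness, fullness and inclusion statement used in (Q2) and (Q3). So the restriction is a quasi-model. ∎

**Theorem 19.** *For every specification with tame congruences, satisfiability in $\mathbf C$ is NP-complete. The same holds for the classes of Corollary 17.*

*Proof.* Hardness is inherited from propositional logic. For membership, guess the quasi-model of Proposition 18 and check (Q1)–(Q3). Condition (C2) is a reachability question in a graph with at most $n$ vertices, and the other conditions are direct set comparisons. Each class of Corollary 17 has the same logic as some class $\mathbf C$. ∎

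### 3.4 Limits of the NP bound

One might hope that Theorem 19 holds for every congruence, or for tame congruences when all agents must use the same actions. Both statements are false. The counterexamples use the following lemma.

**Lemma 20.** *Let $\theta:\Sigma^*\to G$ be a surjective morphism onto a group whose finitely generated subgroups are finite. Suppose that, in some model, $\theta^{-1}(g_l)$ witnesses $(X_l,Y_l)$ for $l=1,\dots,k$, and that $X_1\ne\varnothing$. Let $H$ be the subgroup generated by the $g_l$. Then there is a map $\lambda:H\to W$ such that $\lambda(g_1)\in Y_1$ and, for all $h$ and $l$,*
$$\lambda(h)\in X_l\quad\text{implies}\quad\lambda(hg_l)\in Y_l.$$

*Proof.* Take $x_0\in X_1$. Every plan over $\Sigma$ is a prefix of a plan in $\theta^{-1}(g_1)$, and so is SE at $x_0$. Choose an infinite word whose prefixes take every value in $H$ infinitely often, and a run $x_0,x_1,\dots$ along it. Call $s$ an *$h$-time* if the prefix of length $s$ has value $h$.

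Let $\lambda(h)$ be a state $x_s$, with $s$ an $h$-time, whose pattern of membership in the sets $X_l,Y_l$ recurs at infinitely many $h$-times. If $x_s\in X_l$ at some $h$-time $s$, then $x_{s'}\in Y_l$ at all later $hg_l$-times $s'$. Hence $\lambda(hg_l)\in Y_l$. Taking $s=0$ gives $\lambda(g_1)\in Y_1$. ∎

Write $\psi^\lambda=\{h\in H\mid\lambda(h)\in[\![\psi]\!]\}$, and let $\psi\rightleftharpoons\varphi$ abbreviate $\mathsf{Kh}(\psi,\varphi)\wedge\mathsf{Kh}(\varphi,\psi)$. If both conjuncts are among the pairs of the lemma, then $\varphi^\lambda$ is a translate of $\psi^\lambda$, because $H$ is finite.

**Theorem 21.**

1. *For one full agent with the law $xx\approx\epsilon$, satisfiability is NEXPTIME-hard, and hence not in NP.*
2. *There is a decidable congruence for which satisfiability, for one full agent, is undecidable.*
3. *There are decidable tame congruences $\equiv_1,\equiv_2$ on $\mathsf{Act}^*$ such that satisfiability is undecidable over the two-agent models with $S_i=\mathsf{Act}^*/{\equiv_i}$.*

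*Proof of (1).* Two plans are equivalent iff each action occurs in them with the same parity. The quotient is an abelian group of exponent 2, written additively. We will code a tiling problem in the translates of a single set, an idea familiar from work on translational tilings [8].

Let $e_1,\dots,e_m$ be the standard basis of $\mathbb Z_2^m$. Consider the following problem. Given propositional formulas $\Phi_1,\dots,\Phi_m$ over $2r$ variables, is there a map $c:\mathbb Z_2^m\to\{0,1\}^r$ such that $\Phi_j(c(x),c(x+e_j))$ holds for all $x$ and $j$?

This problem is NEXPTIME-hard, by reduction from tiling a $2^n\times2^n$ square with a prescribed initial segment of the first row [6]. Take $m=2n$, and let $c(x)$ store a tile and the two coordinates of a cell. The *address* of a cell is the concatenation of the Gray codes of its coordinates. The formula $\Phi_j$ says that the two addresses differ exactly in bit $j$, that the tiles are legal and respect the initial segment, and that they match if the cells are adjacent. The map from $x$ to the address in $c(x)$ is then a translation. So every cell is stored exactly once, and adjacent cells are stored at adjacent vertices.

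Given an instance, extend $\mathbb Z_2^m$ to a vector space $L$ by new basis vectors $d_1,\dots,d_r,v_1,v_2$. Let $U$ be the set of vectors of Hamming weight at most 2. Use atoms $p_y,q_y$ for $y\in U$. For $x\in\{0,e_1,\dots,e_m\}$, put
$$o_x=p_x\wedge p_{x+v_1}\wedge p_{x+v_2},\qquad\bar c_x=(p_{x+d_1},\dots,p_{x+d_r}).$$
Let $\chi$ be the conjunction of the following polynomially many formulas, with $y,y',z,z'$ ranging over $U$:

- **(a)** $\mathsf Eo_0\wedge\mathsf{Kh}(o_0,o_0)$;
- **(b)** $\mathsf A\big(o_0\to\bigwedge_j(o_{e_j}\wedge\Phi_j(\bar c_0,\bar c_{e_j}))\big)$;
- **(c)** $\mathsf A\neg(p_y\wedge q_{y'})$;
- **(d)** $p_0\rightleftharpoons p_y$ and $p_0\rightleftharpoons q_y$;
- **(e)** $(p_y\vee q_{y'})\rightleftharpoons(p_z\vee q_{z'})$, whenever $y+y'=z+z'$.

Suppose that $c$ is a solution. Take $W=L\times\mathbb Z_2$, and let the actions act as translations, each translation being used. Put
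$$D=\big\{(x+w,0)\ \big|\ x\in\mathbb Z_2^m,\ w\in\{0,v_1,v_2\}\cup\{d_k\mid c(x)_k=1\}\big\}.$$
Let $[\![p_y]\!]=D+(y,0)$ and $[\![q_y]\!]=D+(y,1)$. Then (c) holds. So do (d) and (e), since the sets involved are translates of each other. The formula $o_0$ holds exactly at the points $(x,0)$ with $x\in\mathbb Z_2^m$. There, $\bar c_0$ and $\bar c_{e_j}$ take the values $c(x)$ and $c(x+e_j)$. This gives (a) and (b).

Conversely, suppose that $\chi$ has a model. Apply Lemma 20 to the $\mathsf{Kh}$-formulas in (a), (d) and (e), taking that of (a) first. We obtain $h_0\in o_0^\lambda$. Put $B=p_0^\lambda$. By (d), $p_y^\lambda=B+s_y$ and $q_y^\lambda=B+t_y$ for suitable $s_y,t_y\in H$, with $s_0=0$. Write $h\simeq h'$ if $B+h=B+h'$. This relation is compatible with addition.

Let $y+y'=z+z'$, and put $s=s_y+t_{y'}$ and $s'=s_z+t_{z'}$. By (e), $B\cup(B+s)$ is a translate of $B\cup(B+s')$, and is therefore invariant under adding $s'$. So $B+s'\subseteq B\cup(B+s)$. By (c), $B+s'$ is disjoint from $B$. Hence $B+s'\subseteq B+s$, and comparing sizes gives $s\simeq s'$.

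Taking $y=y'$ and $z=z'=0$ gives $t_y\simeq s_y+t_0$. Taking $z'=0$ then gives $s_{y+y'}\simeq s_y+s_{y'}$ whenever $y,y',y+y'\in U$. Consequently, $o_{e_j}$ and $\bar c_{e_j}$ have at $\lambda(h)$ the values that $o_0$ and $\bar c_0$ have at $\lambda(h+s_{e_j})$.

Put $h(x)=h_0+\sum_jx_js_{e_j}$. By (b) and induction on the weight of $x$, $o_0$ holds at every $\lambda(h(x))$. Let $c(x)$ be the value of $\bar c_0$ there. By (b), $c$ is a solution. Finally, $\mathrm{NP}\ne\mathrm{NEXPTIME}$ by the nondeterministic time hierarchy theorem. ∎

*Proof of (2).* Let $\ell_0,\ell_1,\dots$ be a computable enumeration of an undecidable set $P$ of primes. Put $G=\bigoplus_n\mathbb Z_{\ell_n}$ and $\Sigma=\{a_n\mid n\in\mathbb N\}$, and let $\theta(a_n)$ generate the $n$th summand. The congruence $\theta(u)=\theta(v)$ is decidable. For a prime $N$, define
$$\chi_N:=\mathsf Ep_0\wedge\mathsf A(\text{exactly one of }p_0,\dots,p_{N-1})\wedge\bigwedge_{j\neq k}\mathsf{Kh}(p_j,p_k).$$

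If $N\in P$, take $W=\mathbb Z_N$, with $p_j$ true exactly at $j$. Let $a_n$ add 1 if $\ell_n=N$, and be the identity otherwise. Equivalent plans act alike and all rotations occur, so $\chi_N$ holds.

Conversely, if $\chi_N$ has a model, Lemma 20 partitions a finite subgroup $H$ of $G$ into $N$ sets $p_j^\lambda$ of equal size. So $N$ divides $|H|$, and therefore $N\in P$. ∎

*Proof of (3).* Let $\mathsf{Act}$ be the disjoint union of the alphabet $\Sigma$ from (2) and an infinite set $\Sigma'$. Put $u\equiv_2v$ iff $u$ and $v$ contain the same actions of $\Sigma'$. Put $u\equiv_1v$ iff $u\equiv_2v$ and, in case $u,v\in\Sigma^*$, also $\theta(u)=\theta(v)$. Both are decidable congruences. Both satisfy (T2), since each $b\in\Sigma'$ is traceable and equivalent to $bb$.

In $\chi_N$, replace each $\mathsf{Kh}(p_j,p_k)$ by $\mathsf{Kh}_1(p_j,p_k)\wedge\neg\mathsf{Kh}_2(p_j,p_k)$. If $N\in P$, use the model from (2), with empty relations for $\Sigma'$. The only executable class of agent 2 contains $\epsilon$, so the new formula holds.

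Conversely, the two agents have the same classes outside $\Sigma^*$. So in any model of the new formula, the witnesses of agent 1 have the form $\theta^{-1}(g)$. As in (2), it follows that $N\in P$. ∎

## 4 Final Remarks

We have extended the completeness and NP-completeness theorems for uncertainty-based knowing how to agents with any prescribed tame congruence. For a full agent, the logic records only whether doing nothing can be confused with doing something, and whether classes are closed under concatenation in the sense of Definition 4. This answers the question of [3] about restricted indistinguishability for the congruences generated by its motivating examples, for all finitely generated congruences and for all regular laws.

**Future work.** Three questions are left open. First, we have not classified the irregular laws. Corollary 16 shows that they give other logics, and Theorem 21 gives a lower bound for one of them, but we do not know their complexity in general. Second, Theorem 21(3) rules out a general decidability result for full agents who must share all actions. It does not settle the case in which their congruences come from regular laws. Third, the models built for full agents are in general infinite, and we do not know which tame congruences have the finite model property.
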